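# A short proof of uniqueness for bounded electromagnetic potentials in a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that the Cauchy data of a magnetic Schrödinger operator on an open subset of an infinite cylinder determine the magnetic field and the electric potential, for bounded coefficients satisfying certain integrability conditions. We give a short, self-contained proof. It uses no pseudodifferential calculus and no elliptic regularity estimates, and it shows that all the integrability conditions can be dropped.

## 1. Introduction

Write $x=(x',x_3)\in\mathbb R^2\times\mathbb R$. A *cylinder* is a set $\{|x'|<r\}$. Dot and cross products on $\mathbb C^3$ are bilinear. For an open set $G\subset\mathbb R^3$, $A\in L^\infty(G;\mathbb C^3)$, $q\in L^\infty(G;\mathbb C)$ and $u,v\in H^1(G)$, put

$$L_{A,q}u=\Delta u+i\operatorname{div}(Au)+iA\cdot\nabla u+(q-A\cdot A)u,$$

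$$B^G_{A,q}(u,v)=\int_G\big[(\nabla+iA)u\cdot(\nabla-iA)v-quv\big]\,dx .$$

Then $L_{A,q}u=0$ in $G$ if and only if $B^G_{A,q}(u,\cdot)$ vanishes on $H^1_0(G)$. The transpose of $L_{A,q}$ is $L_{-A,q}$. The Cauchy data on an open set $\Omega$ are

$$\mathcal D_{A,q}=\big\{\big([u],B^\Omega_{A,q}(u,\cdot)\big):\ u\in H^1(\Omega),\ L_{A,q}u=0\text{ in }\Omega\big\},$$

where $[u]$ is the class of $u$ in $H^1(\Omega)/H^1_0(\Omega)$. For real $A$ these are the data of [10], where the Neumann datum is written as $g\mapsto-B^\Omega_{A,q}(u,\bar g)$.

**Theorem.** *Let $\Omega\subset\mathbb R^3$ be any open set contained in a cylinder. Let $A_1,A_2\in L^\infty(\Omega;\mathbb C^3)$ and $q_1,q_2\in L^\infty(\Omega;\mathbb C)$, extended by zero to $\mathbb R^3$. If $\mathcal D_{A_1,q_1}=\mathcal D_{A_2,q_2}$, then $\operatorname{curl}A_1=\operatorname{curl}A_2$ as distributions on $\mathbb R^3$ (that is, $dA_1=dA_2$), and $q_1=q_2$.*

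### Previous results

For bounded $\Omega$, uniqueness with bounded coefficients is due to Krupchyk and Uhlmann [12], following Sylvester–Uhlmann [15], Sun [14] and others.

For unbounded $\Omega$, the best result I know is Kian's main theorem [10, Theorem 1.1], which builds on his work [9] on electric potentials. It gives $dA_1=dA_2$ for real $A_j\in L^\infty\cap L^2$ with $A_1-A_2\in L^1$. It gives $q_1=q_2$ if, in addition, $q_1-q_2\in L^2$. The later stability estimates of Kian and Soussi [11] use the same construction under stronger hypotheses, and I know of no other proof. Non-decaying electric potentials in a straight waveguide have been treated when they are periodic in $x_3$ [1], or smooth and independent of $x_3$ [4].

### What is new

The theorem contains [10, Theorem 1.1] and removes its three integrability hypotheses. The partial data variants in [10] are not considered here. The proof is simpler in three ways.

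1. **The Carleman estimate.** In [10, §2], an $L^2$ estimate is shifted to $H^{-1}$ by pseudodifferential composition, pseudolocality and elliptic regularity. We obtain the $H^{-1}$ estimate directly from two first order factors. One satisfies an exact energy identity. The other is, up to a small error, an invertible Fourier multiplier.

2. **The special solutions.** In [10, §3], square integrability comes from an axial cutoff that spreads with the large parameter. The potentials are smoothed at a matching rate, and each resulting error is estimated. We cut off between two parallel planes transversal to the axis. This cutoff is fixed and commutes with the transport operator, and no rates are needed.

3. **The inversion.** We replace the Fourier transform on $\mathbb R^3$ by one moment lemma, which handles both the magnetic field and the electric potential. It uses only boundedness.

### Borrowed ideas

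The scheme of complex geometrical optics and gauge reduction comes from [15, 14]. Convexified weights and the duality argument come from [8, 3]. On bounded sets, Lemma 1 is due to [13, 12], and [12] observed that $L^2$ approximation suffices for bounded magnetic potentials. Factorization is a classical route to Carleman estimates, going back to Calderón; Chung [2] uses first order factors for a related estimate in negative norms. Identity (2) is the usual harmonic oscillator identity. Solutions localized near planes appear in [6]. The removal of the exponential in Step 3 is a version of arguments in [5, 3]. Moment arguments for the Radon transform are classical [7]. No result of these works is assumed below.

## 2. Notation

Fix $R>1$ with $\Omega\subset\{|x'|<R-1\}$, and let $U=\{|x'|<R\}$. Fix $\kappa\in C_c^\infty(\mathbb R^2)$ with $\kappa(x')=1$ for $|x'|\le R$, and regard it as a function on $\mathbb R^3$. We write $f^\varepsilon=f*\rho_\varepsilon$ for a standard mollification with compactly supported kernel.

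Call $\mu=\theta+i\eta$ *admissible* if $\theta,\eta\in\mathbb R^3$ are orthonormal, $\theta_3=0$, and $n=\theta\times\eta$ has $n_3\ne0$. Then $\mu\cdot\mu=\mu\cdot n=0$, and $-\mu$ and $\bar\mu$ are also admissible. Since $\theta_3=0$, multiplication by $e^{\tau\mu\cdot x}$ preserves $H^1(U)$ for every real $\tau$.

A *$\mu$-plane* is a plane orthogonal to $n$. On it, $z=\mu\cdot x$ is an isometric complex coordinate, and $\mu\cdot\nabla=2\partial_{\bar z}$. Put

$$\mathcal H_\mu=\{\,p(\mu\cdot x)\,\chi(n\cdot x):\ p\text{ a complex polynomial},\ \chi\in C_c^\infty(\mathbb R)\,\}.$$

This class is translation invariant. Every $h\in\mathcal H_\mu$ satisfies $\mu\cdot\nabla h=0$. Because $n_3\neq0$, *the support of $h$ meets every cylinder in a bounded set.*

Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^3)$. For $\tau\ge1$, equip $H^{\pm1}(\mathbb R^3)$ with the mutually dual norms

$$\|f\|_\pm=\|(\tau^2+|\xi|^2)^{\pm1/2}\hat f\|.$$

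By Plancherel's theorem,

$$\|f\|_+^2=\tau^2\|f\|^2+\|\nabla f\|^2,\qquad \|f\|_-\le\tau^{-1}\|f\|,\qquad\|\operatorname{div}F\|_-\le\|F\|.\tag{1}$$

Constants $C$ are independent of $\tau$.

## 3. Special solutions

In this section $A$ and $q$ are bounded on $\mathbb R^3$, $L=L_{A,q}$, and $\mu$ is admissible.

**Lemma 1.** *For all sufficiently large $\tau$ and all $v\in C_c^\infty(U)$,*

$$\|v\|_+\le C\tau\,\|e^{\tau\mu\cdot x}Le^{-\tau\mu\cdot x}v\|_- .$$

*Proof.* Rotate about the axis so that $\theta=e_1$. Let $s\ge1$, $\tau\ge2sR$, and $\varphi=\tau x_1+sx_1^2/2$. Then $|\varphi'|\le2\tau$ for $|x_1|\le R$.

Let $K$ be the Fourier multiplier $(\xi_2^2+\xi_3^2)^{1/2}$. It acts only in $(x_2,x_3)$, and $\Delta=\partial_1^2-K^2$. Hence

$$P:=e^\varphi\Delta e^{-\varphi}=(\partial_1-\varphi'-K)(\partial_1-\varphi'+K).$$

The function $w=(\partial_1-\varphi'+K)v$ lies in $H^1(\mathbb R^3)$ and vanishes for $|x_1|\ge R$. The operator $\partial_1$ is skew-symmetric, $K-\varphi'$ is symmetric, and $[K-\varphi',\partial_1]=s$. Expanding the square therefore gives

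$$\|w\|^2=\|\partial_1v\|^2+\|(K-\varphi')v\|^2+s\|v\|^2.\tag{2}$$

Consequently

$$\|v\|_+\le\tau\|v\|+\|\partial_1v\|+\|Kv\|\le3\tau\|v\|+2\|w\|\le5\tau s^{-1/2}\|w\|.$$

The symbol of $\partial_1-\tau-K$ has modulus at least $(\tau^2+|\xi|^2)^{1/2}$. By (1) and $sR/\tau\le\frac12$,

$$\|w\|\le\|(\partial_1-\tau-K)w\|_-=\|Pv+sx_1w\|_-\le\|Pv\|_-+\tfrac12\|w\|.$$

Together these inequalities give

$$\|v\|_+\le10\,\tau s^{-1/2}\|Pv\|_- .\tag{3}$$

The lower order terms are

$$e^\varphi Le^{-\varphi}v-Pv=i\operatorname{div}(Av)+iA\cdot\nabla v+(q-A\cdot A-2i\varphi'\,\theta\cdot A)v.$$

By (1), their $\|\cdot\|_-$ norm is at most $M\tau^{-1}\|v\|_+$, where $M\geq1$ depends only on $\|A\|_\infty$ and $\|q\|_\infty$. Fix $s=(20M)^2$ and absorb them in (3):

$$\|v\|_+\le C\tau\|e^\varphi Le^{-\varphi}v\|_-.\tag{4}$$

Finally, the functions

$$g_\pm=\kappa e^{\pm(\varphi-\tau\mu\cdot x)}=\kappa e^{\pm(sx_1^2/2-i\tau\eta\cdot x)}$$

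satisfy $|g_\pm|\le C$ and $|\nabla g_\pm|\le C\tau$. Multiplication by them is thus bounded for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$, uniformly in $\tau$. Since $g_+g_-=1$ on $U$, applying (4) to $g_+v$ proves the lemma. ∎

The next lemma turns solutions of the transport equation into exact solutions.

**Lemma 2.** *Suppose that $a$ and $\mu\cdot\nabla a$ belong to $L^2(\mathbb R^3)$, and that $\mu\cdot(\nabla+iA)a=0$ in $U$. Then for large $\tau$ there are $a_\tau\in H^1(U)$ such that $L(e^{\tau\mu\cdot x}a_\tau)=0$ in $U$ and*

$$a_\tau\to a,\qquad\tau^{-1}\nabla a_\tau\to0\qquad\text{in }L^2(U)\text{ as }\tau\to\infty.$$

*Proof.* Put $T=\mu\cdot(\nabla+iA)$. Since $\mu\cdot\mu=0$,

$$Q:=e^{-\tau\mu\cdot x}Le^{\tau\mu\cdot x}=L+2\tau T.$$

Lemma 1 applies to the transpose $Q^t=e^{\tau\mu\cdot x}L_{-A,q}e^{-\tau\mu\cdot x}$. So for $f\in H^{-1}(\mathbb R^3)$, the functional $Q^tv\mapsto\langle f,v\rangle$, $v\in C_c^\infty(U)$, is well defined. Its norm with respect to $\|\cdot\|_-$ is at most $C\tau\|f\|_-$. By Hahn–Banach there is $r\in H^1(\mathbb R^3)$ with

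$$Qr=f\ \text{ in }U,\qquad\|r\|_+\le C\tau\|f\|_-.$$

Fix $\varepsilon>0$ and take $f=La^\varepsilon+2\tau\mathbf 1_UTa^\varepsilon$. Then $Q(a^\varepsilon-r)=0$ in $U$, and by (1)

$$\|r\|+\tau^{-1}\|\nabla r\|\le C\|La^\varepsilon\|_-+C\|Ta^\varepsilon\|_{L^2(U)},$$

with $C$ independent of $\varepsilon$. Since $La^\varepsilon$ is a fixed element of $H^{-1}(\mathbb R^3)$, dominated convergence gives $\|La^\varepsilon\|_-\to0$ as $\tau\to\infty$. Hence

$$\limsup_{\tau\to\infty}\Big(\|a^\varepsilon-r-a\|+\tau^{-1}\|\nabla(a^\varepsilon-r)\|\Big)\le\|a^\varepsilon-a\|+C\|Ta^\varepsilon\|_{L^2(U)}.$$

The right side tends to zero with $\varepsilon$, because $Ta^\varepsilon=(\mu\cdot\nabla a)^\varepsilon+i(\mu\cdot A)a^\varepsilon\to Ta$ in $L^2$. Take $a_\tau=a^\varepsilon-r$, with $\varepsilon=\varepsilon(\tau)\to0$ sufficiently slowly. ∎

## 4. A moment lemma

**Lemma 3.** *Let $F:\mathbb R^3\to\mathbb C^3$ be smooth, bounded, and zero outside a cylinder. If $\int(\mu\times F)\,h\,dx=0$ for all admissible $\mu$ and all $h\in\mathcal H_\mu$, then $F=0$.*

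*Proof.* We use two elementary facts.

(a) If $\zeta,\bar\zeta\in\mathbb C^3$ are linearly independent and $\zeta\times V=\bar\zeta\times V=0$, then $V=0$. Indeed, $V$ is a multiple of both.

(b) If $g\in C_c(\mathbb R^2)$ and $\int(e\cdot x')^kg\,dx'=0$ for all unit vectors $e$ and all $k\ge0$, then $g=0$. Indeed, expanding the exponential shows that $\hat g=0$.

Letting $\chi$ tend to a point mass in the hypothesis, we see that $p(\mu\cdot x)\,\mu\times F$ has integral zero over every $\mu$-plane. For $m\in\mathbb R$ take

$$c=\sqrt{1+m^2},\qquad\mu_m=e_1+\frac ic(e_2+me_3).$$

The $\mu_m$-planes are $\{x_3=t+mx_2\}$, $t\in\mathbb R$. On each of them, $\mu_m\cdot x=x_1+icx_2+\text{const}$. Hence

$$\mu_m\times\int_{\mathbb R^2}(x_1+icx_2)^kF(x',t+mx_2)\,dx'=0\qquad(k\ge0;\ m,t\in\mathbb R).\tag{5}$$

For $k=0$ the same holds with $\bar\mu_m$ in place of $\mu_m$. By (a),

$$\int_{\mathbb R^2} F(x',t+mx_2)\,dx'=0.$$

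Differentiating $k$ times in $m$ at $m=0$ shows that the $k$-th derivative of

$$M_k(t)=\int_{\mathbb R^2}x_2^kF(x',t)\,dx'$$

vanishes. Thus $M_k$ is a bounded polynomial, hence constant. The hypothesis is invariant under rotations about the axis, so the same is true with any $e\cdot x'$ in place of $x_2$. By (b), $F(\cdot,t)=F(\cdot,0)$ for all $t$.

Now that $F$ is independent of $x_3$, divide (5) by $c^k$ and let $m\to\pm\infty$. This gives $(e_1\pm ie_3)\times M_k=0$, so $M_k=0$ by (a). Rotating again and using (b), we obtain $F=0$. ∎

## 5. Proof of the theorem

Put $A=A_1-A_2$, $q=q_1-q_2$ and $B_j=B^U_{A_j,q_j}$. Choose bounded Borel representatives of the coefficients.

### Step 1. The integral identity

Let $u,v\in H^1(U)$ satisfy

$$L_{A_1,q_1}u=0,\qquad L_{-A_2,q_2}v=0\qquad\text{in }U.\tag{6}$$

By hypothesis there is $\tilde u\in H^1(\Omega)$ with $\tilde u-u\in H^1_0(\Omega)$ and $B^\Omega_{A_1,q_1}(u,v)=B^\Omega_{A_2,q_2}(\tilde u,v)$. The equation for $v$ allows us to replace $\tilde u$ by $u$. The coefficients agree on $U\setminus\Omega$, so

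$$B_1(u,v)=B_2(u,v).\tag{7}$$

Written out, this is

$$\int_U\big[iA\cdot(u\nabla v-v\nabla u)+(A_1\cdot A_1-A_2\cdot A_2-q)uv\big]\,dx=0.\tag{8}$$

### Step 2. Inserting the special solutions

Fix an admissible $\mu$ and define the Cauchy transforms

$$\Phi_j(x)=\frac{-i}{2\pi}\int_{\mathbb R^2}\frac{\mu\cdot A_j(x-y_1\theta-y_2\eta)}{y_1+iy_2}\,dy,\qquad\Phi=\Phi_1-\Phi_2.$$

The $\mu$-planes cut $U$ in translates of one ellipse. Hence $\Phi_j$ is bounded on $\mathbb R^3$, and on each $\mu$-plane it is continuous and tends to zero at infinity. Since $1/(\pi z)$ is a fundamental solution of $\partial_{\bar z}$,

$$\mu\cdot\nabla\Phi_j=-i\mu\cdot A_j.$$

We use the chain rule $\mu\cdot\nabla e^{f}=e^{f}\mu\cdot\nabla f$. It holds, by mollification, whenever $f$ and $\mu\cdot\nabla f$ are bounded.

Given $h=p(\mu\cdot x)\chi(n\cdot x)\in\mathcal H_\mu$, choose $\tilde\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $\operatorname{supp}\chi$. Set

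$$a=\kappa e^{\Phi_1}h,\qquad b=\kappa e^{-\Phi_2}\tilde\chi(n\cdot x).$$

The functions $a$, $b$, $\mu\cdot\nabla a$ and $\mu\cdot\nabla b$ are bounded and compactly supported. In $U$,

$$\mu\cdot(\nabla+iA_1)a=0,\qquad\mu\cdot(\nabla-iA_2)b=0.$$

Apply Lemma 2 to $(\mu,A_1,q_1,a)$ and to $(-\mu,-A_2,q_2,b)$. We obtain solutions $u=e^{\tau\mu\cdot x}a_\tau$ and $v=e^{-\tau\mu\cdot x}b_\tau$ of (6). By Cauchy–Schwarz, in $L^1(U)$,

$$uv\to ab,\qquad\frac{u\nabla v-v\nabla u}{\tau}=-2\mu\,a_\tau b_\tau+\frac{a_\tau\nabla b_\tau-b_\tau\nabla a_\tau}{\tau}\to-2\mu\,ab.$$

Dividing (8) by $\tau$ and letting $\tau\to\infty$ gives

$$\int(\mu\cdot A)\,e^\Phi h\,dx=0\qquad(h\in\mathcal H_\mu).\tag{9}$$

### Step 3. Removing the exponential

Suppose that $f$ is continuous on $\mathbb C$ and tends to zero at infinity, and that $\partial_{\bar z}f$ is bounded with compact support. By Liouville's theorem, $f=\frac1{\pi z}*\partial_{\bar z}f$. For large $|z|$, therefore,

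$$f(z)=\frac1\pi\sum_{k\ge0}z^{-k-1}\int_{\mathbb C}\zeta^k\,(\partial_{\bar z}f)(\zeta)\,d^2\zeta .$$

So $f$ vanishes near infinity if and only if all these moments of $\partial_{\bar z}f$ vanish.

We have $2\partial_{\bar z}(e^\Phi-1)=-i(\mu\cdot A)e^\Phi$. Since $\chi$ is arbitrary in (9), all the moments of this function vanish on almost every $\mu$-plane. On such a plane, $e^\Phi=1$ near infinity. As $\Phi\to0$, it follows that $\Phi=0$ near infinity. Hence all the moments of $2\partial_{\bar z}\Phi=-i\mu\cdot A$ vanish on that plane. By Fubini's theorem,

$$\int(\mu\cdot A)\,h\,dx=0\qquad(h\in\mathcal H_\mu).\tag{10}$$

### Step 4. The magnetic field

Since $\mathcal H_\mu$ is translation invariant, (10) also holds with $A$ replaced by $\partial_jA^\varepsilon=A*\partial_j\rho_\varepsilon$. Consider the identity

$$\mu\times\operatorname{curl}A^\varepsilon=\nabla(\mu\cdot A^\varepsilon)-(\mu\cdot\nabla)A^\varepsilon.$$

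The first term on the right therefore integrates to zero against $h\in\mathcal H_\mu$. So does the second, by integration by parts, since $hA^\varepsilon$ has compact support and $\mu\cdot\nabla h=0$.

This holds for every admissible $\mu$, so Lemma 3 gives $\operatorname{curl}A^\varepsilon=0$. Letting $\varepsilon\to0$, we obtain $\operatorname{curl}A=0$ in $\mathbb R^3$.

### Step 5. The electric potential

Write $A^\varepsilon=\nabla\psi_\varepsilon$ with $\psi_\varepsilon(0)=0$. The $\psi_\varepsilon$ are uniformly Lipschitz, so Arzelà–Ascoli gives a Lipschitz function $\psi$ with $\nabla\psi=A$. It is constant on the connected set $\{|x'|>R-1\}$, and we normalize it to vanish there. In particular, $\psi$ is bounded.

Let $u,v$ satisfy (6). The functions $(e^{i\psi}-1)u$ and $(e^{i\psi}-1)v$ lie in $H^1(U)$ and vanish for $|x'|>R-1$, so they lie in $H^1_0(U)$. By (6) and (7),

$$B_1(u,e^{i\psi}v)=B_1(u,v)=B_2(u,v)=B_2(e^{i\psi}u,v).$$

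Since $\nabla\psi=A_1-A_2$, the first and last expressions equal

$$\int_Ue^{i\psi}\big[(\nabla+iA_1)u\cdot(\nabla-iA_2)v-q_juv\big]\,dx$$

with $j=1$ and $j=2$ respectively. Subtracting,

$$\int_Uq\,e^{i\psi}uv\,dx=0.\tag{11}$$

The bounded function $\Phi_1+i\psi$ satisfies $\mu\cdot\nabla(\Phi_1+i\psi)=-i\mu\cdot A_2$. We may therefore use it in place of $\Phi_2$ in the construction of Step 2. Then $e^{i\psi}uv\to e^{i\psi}ab=h$ in $L^1(U)$, and (11) gives

$$\int q\,h\,dx=0$$

for all admissible $\mu$ and all $h\in\mathcal H_\mu$. By translation invariance the same holds for $q^\varepsilon$. Lemma 3 with $F=q^\varepsilon e_3$ gives $q^\varepsilon=0$ for every $\varepsilon$. Hence $q_1=q_2$. ∎
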